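\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm,hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Msun}{M_\odot}
\newcommand{\xp}{{\bf x}_\perp}

\begin{document}

\title{Gravitational Waves Rule Out Tachyons Above a Few keV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive observational limits on tachyons, particles that travel faster than light, which apply even if gravity is their only interaction. The best existing limit of this kind comes from black hole evaporation and excludes masses $m\gtrsim3\times10^9$\,GeV. We show that a graviton of frequency $\omega$ decays into spinless tachyons with $g$ degrees of freedom at the rate $\Gamma=g\,G\,m^4c^3/(4\hbar^3\omega)$, so that empty space absorbs gravitational waves. The resulting optical depth is independent of the rest frame of the tachyon vacuum, and it is not reduced by tachyons already present. Observed waves are too strong for perturbation theory, but we show that the same rate (halved for fermions) remains a lower bound to all orders in the eikonal phase. The arrival of GW170817 from a distance of 40\,Mpc then rules out $m\gtrsim3$\,keV, which improves on the black hole limit by 15 orders of magnitude. If the signal seen by pulsar timing arrays is an extragalactic gravitational wave background, the exclusion extends down to $m\approx11$\,eV.
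\end{abstract}

\maketitle

\section{Introduction}

Special relativity allows for particles with spacelike momenta, called tachyons, whose speed always exceeds $c$ \cite{Bilaniuk,Feinberg}. There are well known theoretical objections to them, based on causality and on the difficulty of building an interacting quantum theory (see Ref.~\cite{Jodlowski} for a recent account). It is nevertheless useful to ask what observation alone can say. Laboratory searches have to assume a coupling to ordinary matter, and this coupling may vanish. The coupling to gravity cannot be switched off.

Hertzberg, Loeb, and Morehouse \cite{HLM} recently used this fact to bound the tachyon mass $m$. They found that the Hawking power emitted in heavy tachyons grows as $m^2$, so the survival of stellar mass black holes excludes $m\gtrsim3\times10^9$\,GeV. They also noted that a discovery of primordial black holes could lower this to $7-700$\,GeV. We know of no stronger published limit that relies on gravity alone.

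In this work we consider gravitational waves instead. A graviton cannot decay into ordinary massive particles, but it can decay into two tachyons. The amplitude is fixed by the equivalence principle, and we find that the rate grows as $m^4$ and is largest at low frequency. Since the loss accumulates over the entire path from the source, the detection of gravitational waves gives a far stronger limit than evaporation does.

Several ingredients have appeared before. The decay of a photon into two tachyons has been used to bound their electromagnetic coupling from the microwave background (see Sec.~5.1.8 of Ref.~\cite{Smoot}, where the argument is credited to Shapiro). Gravitational Cherenkov emission by a single tachyon was studied in Refs.~\cite{Jones,Schwartz}, and tachyon phase space with a preferred frame in Ref.~\cite{Radzikowski}. The decay of gravitational waves has been considered in massive gravity \cite{deRham}, in dark energy models \cite{Creminelli}, and recently in vacuum \cite{Blas}, while Ref.~\cite{Pardo} used GW170817 to bound a generic graviton lifetime. To our knowledge the absorption rate due to tachyons, its extension beyond perturbation theory, and the resulting mass limits are new.

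The paper is organized in the following way. In Section \ref{Theory} we set out the theory and our assumptions. In Section \ref{Decay} we compute the graviton decay rate. In Section \ref{Classical} we show that it bounds from below the absorption of a classical wave. In Section \ref{Bounds} we compare with observations, and in Section \ref{Discussion} we discuss the results. In Appendix \ref{Validity} we estimate the corrections to the eikonal approximation, and in Appendix \ref{Exact} we solve the bosonic eikonal problem in closed form.

\section{Tachyons Coupled to Gravity}\label{Theory}

We use units $\hbar=c=1$ and signature $+---$. As in Refs.~\cite{Feinberg,HLM}, the one-particle states have
\beq
E=\sqrt{|{\bf p}|^2-m^2}\geq0,\qquad|{\bf p}|\geq m.
\eeq
The exponentially growing modes with $|{\bf p}|<m$ are not part of the spectrum. So our subject is superluminal particles on a stable vacuum, and our limits do not concern a field that is merely rolling off the top of its potential.

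We take the tachyons to be spinless. This is the only option with finitely many polarizations, since the little group $SO(2,1)$ has no nontrivial finite dimensional unitary representations \cite{Wigner}. We calculate with one complex field $\phi$, which has $g=2$, and then multiply by $g/2$. A real boson has $g=1$.

In a curved spacetime the field obeys $(\Box-m^2)\phi=0$, whose short wavelength limit is motion along spacelike geodesics. Let us write a gravitational wave as
\beq
ds^2=dt^2-(\delta_{ij}+h_{ij})\,dx^idx^j,
\eeq
with $h_{ij}$ transverse and traceless. To first order in the strain,
\beq
(\partial_t^2-\nabla^2-m^2)\,\phi=-h_{ij}\,\partial_i\partial_j\phi.
\label{Wave}
\eeq
A coupling $R|\phi|^2$ would not contribute, as $R=0$ for the wave. We require that solutions reduce to the allowed modes in both the far past and the far future. Amplitudes are then computed with the covariant propagator $i/(p^2+m^2+i0)$ \cite{Dhar}.

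Feinberg quantized spinless tachyons as fermions \cite{Feinberg}, while Refs.~\cite{Arons,Dhar} quantized them as bosons. Like Ref.~\cite{HLM}, we keep both options. For bosons the statistics follow consistently from Eq.~(\ref{Wave}). For fermions we adopt the prescription that the one-pair amplitude is the same and that multi-pair amplitudes are antisymmetrized. It is convenient to define
\beq
b=1\,\,\,(\mbox{bosons}),\qquad b=2\,\,\,(\mbox{fermions}).
\eeq
A fermionic pair needs a complex field, so $g/b\geq1$ in every case.

Two points deserve comment. First, a boost can reverse the sign of the energy of a spacelike momentum. Relabeling the mode restores $E\geq0$, but it exchanges creation and annihilation operators. So the state with no tachyons singles out a frame \cite{Feinberg,Arons}. We calculate in that frame and then show that it drops out.

Second, we compute the absorption rate for waves on a flat background, and we assume that this local rate holds along the path to the observer. Ref.~\cite{HLM} likewise places its black hole in an asymptotically flat space. Neither treatment describes the tachyons on cosmological scales, a point we return to in Section \ref{Discussion}.

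\section{Graviton Decay}\label{Decay}

\subsection{Decay in vacuum}

Let a graviton with $k=(\omega,0,0,\omega)$ decay into a pair with momenta $p$ and $p'=k-p$. The mass shell conditions $p^2=p'^2$ give $k\cdot p=0$, that is, $p_z=E$. The transverse momentum must therefore satisfy
\bea
&&|{\bf p}_\perp|^2=-m^2\,\,\,\,(\mbox{standard}),\\
&&|{\bf p}_\perp|^2=+m^2\,\,\,\,(\mbox{tachyons}).
\eea
The first equation has no solution, in line with the fact that plane waves do not create ordinary particles \cite{Gibbons}. The second is solved by
\beq
p=(E,\,m\cos\varphi,\,m\sin\varphi,\,E),\qquad0<E<\omega.
\label{Resonance}
\eeq
Both daughters have positive energy and momentum larger than $m$, so they are allowed states. There is no threshold, however heavy the tachyon is. For $m\gg\omega$ they leave nearly back to back, at right angles to the wave and at very high speed.

The canonically normalized graviton has $h_{ij}=\sqrt{32\pi G}\,e_ie_j\,h$, with ${\bf e}=(1,\pm i,0)/\sqrt2$. From Eq.~(\ref{Wave}) the amplitude is
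\beq
\mathcal{M}=\sqrt{32\pi G}\,({\bf e}\cdot{\bf p})^2,\qquad|\mathcal{M}|^2=8\pi G\,m^4.
\label{Amp}
\eeq
Higher derivative couplings cannot alter this. With all three particles on shell, $({\bf e}\cdot{\bf p})^2$ is the only available Lorentz invariant structure and there is no variable for a form factor to depend on. Its coefficient is fixed by the universality of the soft graviton coupling \cite{Weinberg}.

For the two-body phase space, we integrate over ${\bf p}'$ and use $d^3p=E\,dE\,dp_z\,d\varphi$ to obtain
\beq
d\Pi={d^3p\over(2\pi)^3\,2E}\,2\pi\,\delta(2k\cdot p)={dE\,d\varphi\over16\pi^2\omega}.
\label{Phase}
\eeq
The range in Eq.~(\ref{Resonance}) gives $\int d\Pi=1/8\pi$. The decay rate is $(g/2)\int d\Pi\,|\mathcal{M}|^2/2\omega$, which is
\beq
\Gamma_0={g\,G\,m^4\over4\,\omega}.
\label{Rate}
\eeq

Here $\omega$ and the time $t$ refer to the frame of the tachyon vacuum. But along a ray $dt/\omega=d\lambda$, where $\lambda$ is the affine parameter defined by $k^\mu=dx^\mu/d\lambda$. So the optical depth is
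\beq
\tau=\int\Gamma_0\,dt={g\,G\,m^4\over4}\int d\lambda,
\eeq
which makes no reference to that frame. We may therefore evaluate Eq.~(\ref{Rate}) in our own.

\subsection{Decay in a tachyon background}

One might worry that the tachyons produced in this way, or left over from the early universe, could block further decays or return energy to the wave. Let us allow for an arbitrary homogeneous population, whose occupation number vanishes at high energy.

Two processes now change the number of gravitons. Pair creation, minus its inverse, carries the factor $(1\pm n)(1\pm n')-nn'=1\pm n\pm n'$, with the upper sign for bosons. In addition, a tachyon can absorb a graviton, $p\to p+k$. This also requires $k\cdot p=0$, so it has the same amplitude (\ref{Amp}) and measure (\ref{Phase}), now for all $E>0$. Subtracting stimulated emission, it carries the factor $n(p)-n(p+k)$, and both particles and antiparticles take part.

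Both factors are linear in $n$. So let $n(E)$ be the occupation number at the momenta (\ref{Resonance}), extended to all $E>0$ and averaged over $\varphi$ and over species. The damping rate of the wave is then
\bea
{\Gamma\over\Gamma_0}&=&{1\over\omega}\int_0^\omega dE\,[1\pm n(E)\pm n(\omega-E)]\nonumber\\
&&+\,{2\over\omega}\int_0^\infty dE\,[n(E)-n(E+\omega)].
\eea
The second integral telescopes. With $\bar n=\omega^{-1}\int_0^\omega n\,dE\geq0$, we find
\bea
&&\Gamma=(1+4\bar n)\,\Gamma_0\,\,\,\,(\mbox{bosons}),\label{MediumB}\\
&&\Gamma=\Gamma_0\qquad\qquad\,(\mbox{fermions}).\label{MediumF}
\eea
For fermions, the loss from Pauli blocking is exactly made up by absorption on the tachyons that do the blocking. For bosons, the damping can only increase. This holds even for anisotropic or inverted populations.

\section{Absorption of Classical Waves}\label{Classical}

The above rates are of lowest order in the coupling. A tachyon that crosses a wave of strain $h$ over a length $L$ picks up a phase of order $m\,h\,L$, and for the cases of interest this is large even though $h$ is tiny. For GW170817 it is about $10^3$ at $m=3$\,keV (see Appendix \ref{Validity}). We therefore need to sum multi-graviton processes. We now do this for a wave of finite extent, with no incoming tachyons.

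\subsection{A bound on the tachyon energy}

Let $a$ and $\bar a$ annihilate particles and antiparticles. Solving Eq.~(\ref{Wave}) with the Feynman propagator expresses the field in terms of $a_{\rm in}$ and $\bar a^\dagger_{\rm out}$ \cite{Feynman}. In particular,
\beq
a_{\rm out}=S\,a_{\rm in}+K\,\bar a_{\rm out}^\dagger,
\label{Kdef}
\eeq
where the matrix $K$ is the amplitude to create one pair, relative to the amplitude to create none. The initial vacuum is annihilated by $a_{\rm out}-K\bar a^\dagger_{\rm out}$, and by the analogous combination for antiparticles. So it is
\beq
|0_{\rm in}\rangle\propto\exp\!\big(a_{\rm out}^\dagger K\,\bar a_{\rm out}^\dagger\big)\,|0_{\rm out}\rangle.
\label{State}
\eeq
For fermions, the normalized form of this state is the prescription stated in Section \ref{Theory}.

The Klein-Gordon current is conserved, so the mode amplitudes of any classical solution obey
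\beq
\|a_{\rm out}\|^2-\|\bar a_{\rm out}\|^2=\|a_{\rm in}\|^2-\|\bar a_{\rm in}\|^2.
\eeq
Setting $a_{\rm in}=0$ shows that every singular value $\kappa$ of $K$ satisfies $\kappa\leq1$. In the basis of singular vectors, the state (\ref{State}) is a product over pairs of modes. The probability of $j$ pairs in one such factor is proportional to $\kappa^{2j}$, with $j=0,1,2,\ldots$ for bosons and $j=0,1$ for fermions. The mean occupation number is then
\beq
n={\kappa^2\over1\mp\kappa^2}\geq{\kappa^2\over b}.
\eeq
Thus the occupation matrix of the particles is at least $KK^\dagger/b$, and similarly for the antiparticles. Since one-particle energies are non-negative, the total energy in tachyons obeys
\beq
E_{\rm tach}\geq{W\over b},
\label{Ineq}
\eeq
where
\beq
W=\int\!{d^3p\over(2\pi)^32E}{d^3p'\over(2\pi)^32E'}\,(E+E')\,|\mathcal{A}|^2
\label{Wdef}
\eeq
and $i\mathcal{A}=\sqrt{4EE'}\,K({\bf p},{\bf p}')$. No expansion in the phase has been made here.

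\subsection{The pair amplitude}

The tachyon wavelength $\sim1/m$ is far shorter than that of the gravitational wave, and $E,E'\ll m$. So we can compute $\mathcal{A}$ by the eikonal method \cite{Glauber}. Let ${\bf n}=-{\bf p}'/|{\bf p}'|$ and ${\bf x}=\xp+s\,{\bf n}$, and write
\beq
\phi=e^{iE't+im\,{\bf n}\cdot{\bf x}}\,\psi(t,{\bf x}).
\eeq
Dropping second derivatives of the envelope and the small energy $E'$, Eq.~(\ref{Wave}) becomes
\beq
\partial_s\psi={im\over2}\,h_{nn}\,\psi,\qquad h_{nn}\equiv h_{ij}n_in_j.
\label{Transport}
\eeq
Time enters only as a parameter, because these tachyons cross the wave almost instantaneously. For spatial momentum $m{\bf n}+{\bf q}$, the denominator of the propagator reduces to $-2m\,{\bf n}\cdot{\bf q}+i0$, for either sign of the energy. It propagates only toward increasing $s$, so the boundary condition is $\psi\to1$ as $s\to-\infty$. On the far side $\psi=e^{i\chi}$, where
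\beq
\chi(t,\xp,{\bf n})={m\over2}\int ds\,h_{nn}(t,\xp+s\,{\bf n}).
\label{Chi}
\eeq

The amplitude is the overlap of the source term in Eq.~(\ref{Wave}) with the outgoing particle,
\beq
\mathcal{A}=\int d^4x\,e^{iEt-i{\bf p}\cdot{\bf x}}\,m^2h_{nn}\,\phi.
\eeq
By Eq.~(\ref{Transport}), $m^2h_{nn}\psi=-2im\,\partial_s\psi$. The $s$ integral is then immediate, and
\beq
\mathcal{A}=-2im\int d^2x_\perp\,e^{-i{\bf q}\cdot\xp}\,u(\nu,\xp),
\eeq
where $\nu=E+E'$, ${\bf q}$ is the part of ${\bf p}+{\bf p}'$ transverse to ${\bf n}$, and
\beq
u(\nu,\xp)=\int dt\,e^{i\nu t}\,\big(e^{i\chi}-1\big).
\eeq

We now insert this into Eq.~(\ref{Wdef}). For $E,E'\ll m$ the measure is $d^3p\,d^3p'/(EE')=dE\,dE'\,d\Omega_n\,d^2q$. The ${\bf q}$ integral is done by Parseval's theorem, and the integral over $E$ at fixed $\nu$ gives a factor of $\nu$. Hence
\beq
W={m^2\over(2\pi)^4}\int d\Omega_n\,d^2x_\perp\int_0^\infty d\nu\,\nu^2\,|u(\nu,\xp)|^2.
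\eeq

Next we average over the overall sign of $h_{ij}$. For a nearly monochromatic wave this is just a shift by half a period, and for a stochastic background it is part of the ensemble average. Reversing the sign sends $u(\nu)\to u(-\nu)^*$, so the average extends the $\nu$ integral to the whole line, with a factor $1/2$. Parseval's theorem then gives
\beq
{1\over2}\int_{-\infty}^\infty d\nu\,\nu^2|u|^2=\pi\!\int dt\,\big|\partial_te^{i\chi}\big|^2=\pi\!\int dt\,\dot\chi^2.
\eeq
All higher powers of $\chi$ have cancelled. Restoring the factor $g/2$, we have
\beq
W={g\over2}\int{m^2\,d\Omega_n\,d^2x_\perp\over(2\pi)^2}\int dt\,{\dot\chi^2\over4\pi}.
\label{Master}
\eeq

This has a simple interpretation. The first integral counts one dimensional channels, each carrying $dE\,dt/2\pi$ states. A geodesic crossing the wave changes its energy by $-\dot\chi$. If this turns a negative energy into a positive one, the worldline reverses its direction in time and describes a created pair. For $\dot\chi<0$ this occurs at the rate $|\dot\chi|/2\pi$ and costs $|\dot\chi|$ per pair, which averages to $\dot\chi^2/4\pi$. The same expression is familiar as the dissipation in a quantum pump \cite{Avron}.

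As a check of the counting, a sphere of radius $R$ intercepts $m^2R^2$ channels per degree of freedom. Giving each the thermal power $\pi T^2/12$ of a bosonic channel yields $4\pi R^2m^2T^2/48$, which is the heavy tachyon Hawking power of Ref.~\cite{HLM}.

\subsection{The absorption rate}

It remains to carry out the integral over lines. In terms of the spatial Fourier transform of the strain,
\beq
\int\! d^2x_\perp\,\dot\chi^2={m^2\over4}\!\int\!{d^3k\over(2\pi)^3}\,2\pi\,\delta({\bf k}\cdot{\bf n})\,|\dot h_{nn}({\bf k})|^2.
\eeq
The delta function restricts ${\bf n}$ to the circle orthogonal to ${\bf k}$. On that circle $h_{nn}=h_+\cos2\varphi+h_\times\sin2\varphi$, while $|h_{ij}|^2=2(|h_+|^2+|h_\times|^2)$. So
\beq
\int d\Omega_n\,\delta({\bf k}\cdot{\bf n})\,|\dot h_{nn}|^2={\pi\over2|{\bf k}|}\,|\dot h_{ij}|^2,
\eeq
and Eqs.~(\ref{Ineq}) and (\ref{Master}) give
\beq
E_{\rm tach}\geq{g\,m^4\over128\pi\,b}\int dt\int{d^3k\over(2\pi)^3}\,{|\dot h_{ij}({\bf k},t)|^2\over|{\bf k}|}.
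\label{Energy}
\eeq
The energy of the gravitational wave, averaged over a period, is
\beq
E_{\rm gw}={1\over32\pi G}\int{d^3k\over(2\pi)^3}\,\big\langle|\dot h_{ij}|^2\big\rangle.
\eeq
Comparing the two, a wave of frequency $\omega$ loses energy at a fractional rate
\beq
\Gamma\geq{g\,G\,m^4c^3\over4\,b\,\hbar^3\,\omega},
\label{Main}
\eeq
where we have put back $\hbar$ and $c$. This is our main result. For a weak wave we have $\kappa\ll1$ and $E_{\rm tach}=W$ for either statistics, and we recover Eq.~(\ref{Rate}) by an independent route. For a strong wave, the absorption cannot fall below that rate for bosons, or below half of it for fermions.

In Appendix \ref{Exact} we confirm the bosonic inequality with an exact solution of the eikonal problem. We also show there that incoming bosonic tachyons only add to the absorption, at all orders in $\chi$. For fermions we have shown this only at lowest order, in Eq.~(\ref{MediumF}).

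\section{Observational Bounds}\label{Bounds}

In terms of the frequency $f=\omega/2\pi$, the absorption length $\ell=c/\Gamma$ satisfies
\beq
\ell\leq1.6\,\mbox{Gpc}\,\,{b\over g}\left({f\over100\,\mbox{Hz}}\right)\left({\mbox{keV}\over m}\right)^{4}.
\label{Length}
\eeq
The limits below scale as $(b/g)^{1/4}$, and we quote the weakest case $g/b=1$.

\subsection{GW170817}

The neutron star merger GW170817 has two independent distance measurements. The strain amplitude gives $40^{+8}_{-14}$\,Mpc at 90\% credibility, allowing for the unknown inclination \cite{GW170817}. Surface brightness fluctuations of the host galaxy give $D=40.7\pm2.4$\,Mpc \cite{Cantiello}. Absorption reduces the strain by $e^{-\tau/2}$, with $\tau=D/\ell$, and so makes the source appear more distant. Comparing 48\,Mpc with the $2\sigma$ lower value of 36\,Mpc gives $\tau\lesssim0.6$ at the frequencies that dominate the signal, which lie near 100\,Hz.

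Our optical depth varies across the band, and we have not refit the data. So we impose only the much weaker condition $\tau(100\,\mbox{Hz})<2$. Violating it would suppress the strain by more than a factor of 2.7 at 100\,Hz and 7 at 50\,Hz. From Eq.~(\ref{Length}), tachyons with
\beq
m\gtrsim3\,\mbox{keV}\qquad(\mbox{GW170817})
\label{BoundLIGO}
\eeq
are ruled out. The fourth root makes this insensitive to the criterion; using $\tau<0.6$ would give 2.2\,keV.

For very heavy tachyons, $\Gamma$ exceeds $\omega$ and the picture of slow exponential damping fails. These masses are excluded directly by energy conservation. Suppose the wave reached us with the observed strain, having fallen off at least as fast as $1/r$. Then Eq.~(\ref{Energy}) says that it deposited at least $\tau$ times its remaining energy along the way. The observed inspiral corresponds to $3\times10^{-3}\,\Msun$ of radiation between 50 and 100\,Hz. For $\tau>10^3$, or $m>14$\,keV, the deposit would exceed the $2.7\,\Msun$ rest mass of the binary. At this mass $\Gamma/\omega$ is still below $10^{-15}$, so the two arguments overlap widely.

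\subsection{Pulsar timing arrays}

Lower frequencies give a stronger limit. NANOGrav finds a signal with the angular correlations expected of a gravitational wave background, at a significance of $3-4\sigma$ \cite{NANOGrav}, and other arrays report compatible results \cite{EPTA,PPTA}. The fitted characteristic strain is $h_c=2.4\times10^{-15}(f\cdot\mbox{yr})^{-2/3}$. At $f=10$\,nHz, the energy density per logarithmic frequency interval is
\beq
\Omega_{\rm gw}={2\pi^2f^2h_c^2\over3H_0^2}\approx3.4\times10^{-9}
\eeq
in units of the critical density, for $H_0=70$\,km/s/Mpc. We now show that this requires $\ell\gtrsim10$\,Mpc.

Suppose first that the sources are supermassive black hole binaries. If $\ell$ is much less than the Hubble length, they must replace the absorbed energy continuously. Over the age of the universe $t_0$, the required rate of supply amounts to $(t_0/\ell)\,\Omega_{\rm gw}$. A circular binary of total mass $M$ and symmetric mass ratio $\eta\leq1/4$ radiates \cite{Phinney}
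\beq
{dE\over d\ln f}={\eta\,M\over3}\,(\pi GMf)^{2/3}\lesssim1.1\times10^{-3}M,
\eeq
where the last step uses $M\leq10^{10}\Msun$. The mass density in supermassive black holes is about $2\times10^6\,\Msun/\mbox{Mpc}^3$ \cite{Liepold}, or $1.5\times10^{-5}$ of the critical density. If all of this mass passes through a merger $\mathcal{N}$ times per $t_0$, the supply is at most $1.7\times10^{-8}\mathcal{N}$. Hence
\beq
\ell\gtrsim{0.8\,\mbox{Gpc}\over\mathcal{N}}.
\eeq
One expects $\mathcal{N}$ to be at most a few. Requiring only $\ell>10$\,Mpc allows for $\mathcal{N}\approx80$, and so leaves ample room for astrophysical uncertainties.

Suppose instead that the background is primordial. With $\ell<10$\,Mpc today, the optical depth since redshift $z=1$ would be
\beq
\tau={1\over\ell}\int_0^1{dz\over(1+z)^2H(z)}\gtrsim170.
\eeq
The initial energy density would then have been far above critical.

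In either case, Eq.~(\ref{Length}) rules out
\beq
m\gtrsim11\,\mbox{eV}\qquad(\mbox{pulsar timing}),
\label{BoundPTA}
\eeq
provided that the signal is confirmed as a gravitational wave background of one of these kinds. For binaries with $\mathcal{N}=1$ the limit would be 4\,eV.

If there are several species, their rates add. Equations (\ref{BoundLIGO}) and (\ref{BoundPTA}) then apply to the combination $(\sum_ig_im_i^4/b_i)^{1/4}$.

\section{Discussion}\label{Discussion}

Gravitational wave observations lower the upper limit on the tachyon mass from $3\times10^9$\,GeV to 3\,keV, and to 11\,eV if the pulsar timing signal is included. These are gains of 15 and 17 orders of magnitude. Both also go well beyond the projected reach of primordial black holes in Ref.~\cite{HLM}. In addition to the unification scale, they exclude tachyons at the electroweak scale, at the QCD scale, and at the mass of any charged lepton or quark.

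The reason for the gain is visible in Eq.~(\ref{Master}). A black hole feeds only the channels that meet its horizon, and it does so at the tiny Hawking temperature. A gravitational wave drives every channel that crosses its path, and the energy it gives to each one grows as $m^2$.

As in the black hole argument, our calculation is semi-classical and does not supply a complete interacting theory of tachyons. In particular, cosmic expansion redshifts modes down to $|{\bf p}|=m$, and the theory of Section \ref{Theory} does not say what becomes of them. We have shown that the local rate is not lowered by a change of the vacuum frame or by a tachyon population, which are the obvious ways for this history to matter. But its use over cosmological distances remains an assumption.

Tachyons much lighter than 10\,eV are not excluded by our limits. Since the limit scales as $(f/D)^{1/4}$, progress will require still lower frequencies. Extrapolating Eq.~(\ref{Length}) to $f\sim10^{-17}$\,Hz suggests that a detection of primordial tensor modes in the microwave background could reach $m\sim10^{-2}$\,eV. Establishing this would require the theory on an expanding background.

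\appendix

\section{Accuracy of the Eikonal Approximation}\label{Validity}

Let us consider an outgoing spherical wave, and a line whose closest approach to the source is $r\gg1/\omega$. Near that point the phase of the wave varies along the line as $\omega s^2/2r$. The integral (\ref{Chi}) is dominated by the stationary point, so $\chi$ oscillates in time with amplitude
\beq
A={m\,h\,L\over2},\qquad L=\sqrt{2\pi r\over\omega},
\eeq
where $h$ is the amplitude of $h_{nn}$ at closest approach. Each line therefore samples the wave only at its own radius $r$, over a length $L\ll r$. This is why Eq.~(\ref{Main}) can be applied shell by shell to an attenuated wave.

The energy and transverse momentum transferred to a pair are of order $\nu\sim\omega(1+A)$. The terms dropped in Eq.~(\ref{Transport}) describe the finite crossing time and the bending of the path. Over the length $L$, these shift the point at which the wave is sampled by about $L\nu/m$. This must be small compared to $1/\omega$, so the fractional error in $\chi$, and hence in $W$, is of order
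\beq
\delta\sim{\omega L\nu\over m}\sim{\omega^2L\over m}+\pi\,\omega\,r\,h.
\eeq
The first term decreases with $m$, and the second is independent of $m$. The approximation thus continues to hold for heavier tachyons, no matter how large $A$ becomes. In these estimates we take the vacuum frame to have no large boost relative to the source.

For a circular binary of chirp mass $M_c$, we have $\omega\,r\,h\leq8(\pi GM_cf)^{5/3}$. For GW170817, $M_c=1.19\,\Msun$, and at 100\,Hz and 40\,Mpc this gives $h\lesssim9\times10^{-23}$ and $L\approx0.06$\,pc. At $m=3$\,keV we obtain $A\sim10^3$, while the two terms in $\delta$ are $5\times10^{-7}$ and $7\times10^{-4}$.

For a stochastic background, the transfer grows as a random walk, $\nu\sim m\,h_c\sqrt{\omega L}$, where $L$ is now the size of the region considered. Then $\delta\sim h_c(\omega L)^{3/2}$. At 10\,nHz this is $3\times10^{-3}$ even for $L=10$\,Mpc.

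\section{Exact Result for Bosons}\label{Exact}

For bosons and a monochromatic wave, the eikonal problem can be solved by Wiener-Hopf factorization. Consider one channel with $\chi=-A\sin\omega t$, and write the field as $e^{im{\bf n}\cdot{\bf x}}\Psi$. Its values at $s=\pm\infty$ are related by
\beq
\Psi_+=e^{i\chi}\,\Psi_-=e^{\bar z-z}\,\Psi_-,\qquad z={A\over2}\,e^{i\omega t}.
\eeq
Positive frequencies describe particles moving along ${\bf n}$, and negative frequencies describe antiparticles moving along $-{\bf n}$. So the incoming data are the positive frequency part of $\Psi_-$ and the negative frequency part of $\Psi_+$. They determine the solution uniquely. Indeed, if they vanish, the two sides of $e^{-\bar z}\Psi_+=e^{-z}\Psi_-$ contain frequencies of opposite sign and must both be zero.

For an incoming particle with $N\omega<E<(N+1)\omega$, the solution is $\Psi_-=e^{-iEt}Q_N(z)$, where
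\bea
Q_N(z)&=&e^z\sum_{j=0}^N{(-z)^j\over j!}\nonumber\\
&=&1+(-1)^N\sum_{l=0}^\infty{z^{N+l+1}\over N!\,l!\,(N+l+1)}.
\label{QN}
\eea
The second line follows from $Q_N'=e^z(-z)^N/N!$. The first line shows that $\Psi_+$ has only positive frequencies. The second shows that the positive frequency part of $\Psi_-$ is $e^{-iEt}$, as required.

The $l$th term is an outgoing antiparticle of energy $(N+l+1)\omega-E$, and its amplitude is a Bogoliubov coefficient. To obtain the power emitted from the vacuum, we weight its square by this energy and integrate over $dE/2\pi$. Particles carry an equal amount by symmetry, so
\beq
P={\omega^2\over\pi}\sum_{N,l\geq0}{(l+{1\over2})\,(A/2)^{2(N+l+1)}\over[N!\,l!\,(N+l+1)]^2}.
\eeq
Symmetrizing in $N$ and $l$ replaces $l+{1\over2}$ by $(N+l+1)/2$. Then $dP/dA=\omega^2A\,I_0(A)^2/4\pi$, where $I_j$ are modified Bessel functions, and hence
\beq
P={\omega^2A^2\over8\pi}\left[I_0(A)^2-I_1(A)^2\right].
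\label{Bessel}
\eeq
Since $I_0\geq1$, the expression for $dP/dA$ gives $P\geq\omega^2A^2/8\pi=\langle\dot\chi^2\rangle/4\pi$, in agreement with Eqs.~(\ref{Ineq}) and (\ref{Master}).

Now let the incoming modes be populated, with no phase correlations between them. Because the equations are linear, each incoming quantum adds to the absorption the energy $w$ gained by the corresponding classical solution. Using $i\partial_t\Psi_+=e^{i\chi}(i\partial_t-\dot\chi)\Psi_-$ and $-\dot\chi=\omega(z+\bar z)$, this is
\beq
w=-\big\langle\dot\chi\,|Q_N|^2\big\rangle=2\omega\sum_{j\geq0}q_j\,q_{j+1}\left({A\over2}\right)^{2j+2},
\eeq
where $q_j$ are the Taylor coefficients of $Q_N$. By Eq.~(\ref{QN}), no two adjacent coefficients have opposite signs, so $w>0$. The same holds for incoming antiparticles. Thus any such population increases the absorption. At order $A^2$ only $N=0$ contributes, with $w=\omega A^2/2$, and this reproduces the factor $1+4\bar n$ of Eq.~(\ref{MediumB}).

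Finally, Eq.~(\ref{Bessel}) grows as $e^{2A}$ at large $A$, which suggests that the true limit on bosons is much stronger than the one we have quoted. We do not claim this stronger limit. The growth comes from singular values exponentially close to 1, for which the error estimate of Appendix \ref{Validity} is insufficient. The quantity $W$ has no such small denominators, and our bounds use only $W$.

\end{document}
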